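\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\res{\mathbin{\hbox{\vrule height 7pt width .5pt depth 0pt
  \vrule height .5pt width 6pt depth 0pt}}}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\calF{\mathcal{F}}
\newcommand\calD{\mathcal{D}}
\newcommand\calS{\mathcal{S}}
\newcommand\Ln{\mathcal{L}^n}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\qc{\mathrm{qc}}
\newcommand\qcinfty{{\mathrm{qc},\infty}}
\newcommand\dist{\mathrm{dist}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\dx{\,\mathrm{d}x}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A short proof of the phase-field approximation\\[1mm]
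of vectorial cohesive fracture energies}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
Conti, Focardi and Iurlano showed that a class of vectorial, geometrically
nonlinear phase-field functionals $\Gamma$-converges to a cohesive fracture
energy with a volume, a Cantor and a jump term. We give a short proof of their
theorem under the same assumptions. The lower bound for the volume and Cantor
terms follows, without blow-up, from a pointwise inequality and the classical
relaxation theorem in $BV$. The upper bound is an explicit construction, which
needs no integral representation, no fundamental estimate, and no lateral
boundary conditions in the cell problem.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In cohesive models of fracture the energy of a crack depends on its opening:
it grows linearly for small openings and saturates for large ones, see
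\cite{BourdinFM}. For a deformation $u:\Omega\subset\R^n\to\R^m$ of
generalized bounded variation this leads to functionals of the type
\begin{equation}\label{e:sharp}
\int_\Omega W(\nabla u)\dx+\int_\Omega W^\infty(\mathrm{d}D^cu)
+\int_{J_u}g([u],\nu_u)\dd\Hn ,
\end{equation}
where $W$ is quasiconvex with linear growth and $g(z,\nu)$ is comparable to
$|z|\wedge1$. Phase-field models replace the jump set by a thin region in
which a damage variable $v:\Omega\to[0,1]$ departs from $1$. Their energy is
\begin{equation}\label{e:diffuse}
\int_\Omega\Big(f_\eps^2(v)\Psi(\nabla u)+\frac{(1-v)^2}{4\eps}
+\eps|\nabla v|^2\Big)\dx .
\end{equation}

Approximations of this kind go back to Ambrosio and Tortorelli
\cite{AT90,AT92} in the case of constant $g$. Cohesive energies were obtained
from models with linear growth in \cite{ABS,AlFoc}, and from scalar models
with quadratic growth in \cite{CFI16}. For vector-valued $u$ and general $\Psi$
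with quadratic growth, the $\Gamma$-convergence of \eqref{e:diffuse} to
\eqref{e:sharp} is the main result of Conti, Focardi and Iurlano \cite{CFI24};
it is Theorem~\ref{t:main} below. More general damage laws were treated in one
dimension in \cite{ACF} and, following the scheme of \cite{CFI24}, in the
vectorial case by Colasanto \cite{Colasanto}. Superlinear models, whose limit
has no Cantor part, are studied in \cite{CFI25}; there the upper bound is
obtained by gluing optimal profiles after a reduction to piecewise affine
functions, which rests on a density theorem in $SBV$.

The aim of this paper is to simplify the proof of Theorem~\ref{t:main}. In
\cite{CFI24} the lower bound uses the scalar theory, an auxiliary functional
on $GSBV$, and three blow-up arguments, at Lebesgue, Cantor and jump points.
For the upper bound, the cell problem for $g$ is first converted into one with
prescribed data on the whole boundary of the cell. A fundamental estimate and
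abstract compactness then produce a limit which is a measure, and this is
identified by the integral representation theorem of \cite{BFM}. Of these steps
we retain only the blow-up at jump points, which amounts to the definition of
$g$. The rest is replaced by three observations.

The first is that $u$ can be truncated at a small \emph{pointwise} cost. Since
$\Psi$ is asymptotically homogeneous, it suffices to multiply $u$ by a cut-off
which varies slowly with $\log|u|$ (Lemma~\ref{l:trunc}). This removes all
averaging arguments.

The second is that a cohesive energy does not saturate on functions with a small
range. We truncate $u_\eps$ near a point $y$ of the target, at a small scale $r$,
and multiply by a function of $v_\eps$. The derivative of this factor then costs
only $O(r)$ times the energy. The result is a Sobolev function on which
\eqref{e:diffuse} controls, almost sharply, an integral with linear growth.
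Semicontinuity of the latter gives the volume and the Cantor term together on
the set $\{|u-y|<r\}$, and countably many such sets exhaust both
(Proposition~\ref{p:diffuse}).

The third is that cutting is cheap. Setting $v=0$ along a hypersurface
disconnects its two sides, at a cost proportional to its area and independent
of the mismatch. An almost optimal profile for $g$ can be confined to a thin
slab (Proposition~\ref{p:profile}). Copies of it can therefore be placed side
by side and separated by cuts of small total area, so that their lateral
boundary values are irrelevant (Proposition~\ref{p:flat}). One covering of the
jump set by balls extends the construction to all of $BV$
(Proposition~\ref{p:BV}).

Several ingredients are borrowed. The first inequality in \eqref{e:young}, the
threshold in \eqref{e:vbar}, the blow-up at jump points and the optimal value of
the phase field in the bulk come from \cite{CFI16,CFI24}. Products of $u$ with a
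function of $v$, and the profile used for cuts, are classical in the
Ambrosio--Tortorelli theory. The blow-up method is due to Fonseca and M\"uller;
truncations in the target appear in \cite{FM,FL}, and it is remarked in
\cite{CFI24} that the diffuse lower bound can also be deduced, as in
\cite{AlFoc}, from a semicontinuity theorem of \cite{FL} for integrands which
depend on the function itself. Covering by sets on which $u$ is close to its
blow-up is the idea behind \cite{BFM}, and extra cracks on the short sides of
thin boxes are used in the jump transfer of \cite{FrancfortLarsen}. Logarithmic
cut-offs are a familiar device. Apart from the basic theory of $BV$ and $GBV$
functions, the only result we quote is the relaxation of integrals with linear
growth (Theorem~\ref{t:relax}), which \cite{CFI24} also uses for both bounds.

Section~\ref{s:model} contains the statement and the quoted results.
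Section~\ref{s:densities} collects the pointwise estimates and the properties of
$g$. The lower bound is proved in Section~\ref{s:lower} and the upper bound in
Section~\ref{s:upper}.

\section{Model}\label{s:model}

\subsection{General definitions}

Let $n,m\ge1$ and $\ell>0$, and let $\Omega\subset\R^n$ be open, bounded and
Lipschitz. Let $\Psi:\R^{m\times n}\to[0,\infty)$ be continuous, with
\[
\tfrac1c|\xi|^2-c\le\Psi(\xi)\le c(1+|\xi|^2),
\]
and suppose that $\Psi_\infty(\xi):=\lim_{t\to\infty}t^{-2}\Psi(t\xi)$ exists,
uniformly for $|\xi|=1$. Then $\Psi_\infty$ is continuous, positively
two-homogeneous, and $\frac1c|\xi|^2\le\Psi_\infty(\xi)\le c|\xi|^2$.
Throughout, $c$ denotes constants which depend only on $n,m,\ell,\Psi$, and
$C_\eta$ constants which depend in addition on a parameter $\eta$.

For $s\in[0,1]$ and $\eps>0$ let
\[
f(s):=\frac{\ell s}{1-s},\qquad f_\eps(s):=1\wedge\eps^{1/2}f(s),
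\]
with the conventions $f(1)=\infty$ and $\infty\cdot0=0$. For a bounded open set
$A$ and $(u,v)\in W^{1,2}(A;\R^m\times[0,1])$ we introduce the densities
\begin{gather*}
d_\eps(v):=\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2,\\
e_\eps(u,v):=f_\eps^2(v)\Psi(\nabla u)+d_\eps(v),\qquad
e^\infty_\eps(u,v):=\eps f^2(v)\Psi_\infty(\nabla u)+d_\eps(v),
\end{gather*}
and write $\calF_\eps(u,v;A)$ and $\calF^\infty_\eps(u,v;A)$ for the integrals
of the last two over $A$. The functional
$\calF_\eps(u,v):=\calF_\eps(u,v;\Omega)$ is extended by $\infty$ to
$L^1(\Omega;\R^{m+1})$. A change of variables gives
\begin{equation}\label{e:scaling}
\calF^\infty_{\eps/\rho}\big(u(x+\rho\,\cdot),v(x+\rho\,\cdot);A\big)
=\rho^{1-n}\calF^\infty_\eps(u,v;x+\rho A).
\end{equation}

The diffuse part of the limit is built from $h:=\Psi\wedge\ell\Psi^{1/2}$,
through its quasiconvex envelope and the corresponding recession function,
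\begin{align*}
h^\qc(\xi)&:=\inf\Big\{\int_{(0,1)^n}h(\xi+\nabla\varphi)\dx:\
\varphi\in C_c^\infty((0,1)^n;\R^m)\Big\},\\
h^\qcinfty(\xi)&:=\limsup_{t\to\infty}\frac{h^\qc(t\xi)}t .
\end{align*}
We have $h\le\ell\Psi^{1/2}\le h+\ell^2$, and hence
\begin{equation}\label{e:growth}
\tfrac1c|\xi|-c\le h^\qc(\xi)\le h(\xi)\le c(1+|\xi|),\qquad
\tfrac1c|\xi|\le h^\qcinfty(\xi)\le c|\xi|.
\end{equation}
For $z\in\R^m$ and $\nu\in S^{n-1}$ let $u_{z,\nu}:=z\chi_{\{x\cdot\nu>0\}}$,
and let $Q^\nu$ be an open unit cube with centre $0$ and a face orthogonal to
$\nu$. The surface density is
\begin{equation}\label{e:g}
g(z,\nu):=\inf\Big\{\liminf_{j\to\infty}\calF^\infty_{\eps_j}(u_j,v_j;Q^\nu):\
\eps_j\to0,\ u_j\to u_{z,\nu}\text{ in }L^1(Q^\nu;\R^m)\Big\},
\end{equation}
where $(u_j,v_j)\in W^{1,2}(Q^\nu;\R^m\times[0,1])$.

\begin{theorem}[{\cite[Theorem~2.1]{CFI24}}]\label{t:main}
As $\eps\to0$, the functionals $\calF_\eps$ $\Gamma$-converge in
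$L^1(\Omega;\R^{m+1})$ to the functional $\calF_0$ given by
\[
\calF_0(u,v):=\int_\Omega h^\qc(\nabla u)\dx
+\int_\Omega h^\qcinfty(\mathrm{d}D^cu)+\int_{J_u}g([u],\nu_u)\dd\Hn
\]
for $u\in(GBV\cap L^1(\Omega))^m$ and $v=1$ a.e., and by $\infty$ for all other
pairs.
\end{theorem}

\subsection{Known results}

\paragraph{The energy space.}
We refer to \cite{AFP} for $BV$ and $GBV$ functions, and write
$t^{(k)}:=(t\wedge k)\vee(-k)$. Let $X$ be the set of
$u\in L^1(\Omega;\R^m)$ such that all the truncated components $w=u_i^{(k)}$
belong to $BV(\Omega)$ and
\begin{equation}\label{e:X}
\int_\Omega|\nabla w|\dx+|D^cw|(\Omega)+\int_{J_w}|[w]|\wedge1\dd\Hn
\end{equation}
is bounded independently of $k$. Then
$BV(\Omega;\R^m)\subset X\subset(GBV\cap L^1(\Omega))^m$; in the notation of
\cite{DMT,Donati}, $X=GBV_\star\cap L^1$. Outside $X$ one has $\calF_0=\infty$,
by the coercivity in \eqref{e:growth} and in Lemma~\ref{l:g}(i) below; as
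usual, a jump with an infinite trace counts as a large jump. Every $u\in X$ has
the following properties, see \cite[Theorem~4.34]{AFP},
\cite[Lemma~2.10 and Proposition~2.12]{AlFoc}, and the summary in
\cite[Section~2]{DMD}.
\begin{itemize}
\item[(X1)] The set $J_u$ is countably $\Hn$-rectifiable, with normal $\nu_u$.
For $\Hn$-a.e.\ $x\in J_u$ the traces $u^\pm(x)$ are finite, and
$u(x+\rho\,\cdot)\to u^-(x)+u_{[u](x),\nu_u(x)}$ locally in measure as
$\rho\to0$ (locally in $L^1$ if $u\in BV$). At $\Hn$-a.e.\ $x\notin J_u$ there
is a finite approximate limit $\tilde u(x)$.
\item[(X2)] The approximate gradient $\nabla u$ is integrable, and $D^cu$ is a
finite matrix-valued measure which vanishes on sets that are $\sigma$-finite
for $\Hn$.
\item[(X3)] If $T\in C^1_c(\R^m;\R^m)$, then $T(u)\in BV(\Omega;\R^m)$ and
\[
D(T(u))=\nabla T(\tilde u)\big(\nabla u\,\Ln+D^cu\big)
+\big(T(u^+)-T(u^-)\big)\otimes\nu_u\,\Hn\res J_u .
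\]
\end{itemize}
For $u\in X$ we can thus write $\calF_0(u,1)=\calD_u(\Omega)+\calS_u(\Omega)$,
with the mutually singular measures
\[
\calD_u:=h^\qc(\nabla u)\Ln
+h^\qcinfty\Big(\frac{\mathrm{d}D^cu}{\mathrm{d}|D^cu|}\Big)|D^cu|,\qquad
\calS_u:=g([u],\nu_u)\Hn\res J_u .
\]

\paragraph{Relaxation.}
For $u\in BV(\Omega;\R^m)$ we also consider the finite measure
\[
\sigma_u:=\calD_u+h^\qcinfty([u]\otimes\nu_u)\Hn\res J_u .
\]
The following theorem holds for any continuous $h\ge0$ with the growth
\eqref{e:growth}.

\begin{theorem}[Ambrosio--Dal Maso]\label{t:relax}
Let $u\in BV(\Omega;\R^m)$.
\begin{itemize}
\item[(i)] If $w_k\in W^{1,1}(\Omega;\R^m)$ and $w_k\to u$ in $L^1$, then
$\sigma_u(A)\le\liminf_k\int_Ah(\nabla w_k)\dx$ for every open
$A\subset\Omega$.
\item[(ii)] There are $w_k\in C^\infty(\overline\Omega;\R^m)$ with $w_k\to u$
in $L^1$ and $\int_\Omega h(\nabla w_k)\dx\to\sigma_u(\Omega)$.
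\end{itemize}
\end{theorem}

With $h^\qc$ in place of $h$ and $w_k\in W^{1,1}$, this is
\cite[Theorem~4.1]{ADM}, see also \cite[Theorem~5.47]{AFP}. The form above
follows from $h^\qc\le h$, from the relaxation theorem in $W^{1,1}$
\cite[Theorem~9.1]{Dacorogna}, and from the density of smooth functions.

\paragraph{Densities on the jump set.}
Let $u\in X$, let $\mu$ be a finite positive measure on $\Omega$, and let
$\vartheta$ be the density of its absolutely continuous part with respect to
$\Hn\res J_u$. Then for $\Hn$-a.e.\ $x\in J_u$
\begin{equation}\label{e:density}
\lim_{\rho\to0}\rho^{1-n}\mu(x+\rho C)=\vartheta(x)\,\Hn(C\cap\nu_u(x)^\perp)
\end{equation}
for every ball or cube $C$, open or closed, with centre $0$. This is
differentiation of measures on each of the $C^1$ hypersurfaces which cover
$J_u$, see \cite[Theorems~2.22 and~2.83]{AFP}.

\section{Energy densities}\label{s:densities}

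\subsection{Pointwise estimates}

We begin with the truncation. The maps $T_r$ below depend on $\eta$, whose value
will be clear from the context. It is important that $C_\eta$ does not depend
on $r$.

\begin{lemma}\label{l:trunc}
Let $\eta\in(0,1)$. For all $\xi,\zeta\in\R^{m\times n}$,
\begin{gather}
\Psi(\xi)\le(1+\eta)\Psi_\infty(\xi)+C_\eta,\qquad
\Psi_\infty(\xi)\le(1+\eta)\Psi(\xi)+C_\eta,\label{e:compare}\\
\Psi_\infty(\xi+\zeta)\le(1+\eta)\Psi_\infty(\xi)+C_\eta|\zeta|^2.
\label{e:sum}
\end{gather}
Moreover, for every $r>0$ there is a $2$-Lipschitz map
$T_r\in C^1_c(\R^m;\R^m)$, with $T_r(y)=y$ for $|y|\le r$ and
$|T_r(y)|\le|y|\wedge C_\eta r$, such that for all $y\in\R^m$ and $s\in[0,1]$
\begin{align}
\Psi_\infty(\nabla T_r(y)\xi)&\le(1+\eta)\Psi_\infty(\xi),\label{e:TPsi}\\
h(s\nabla T_r(y)\xi+\zeta)&\le(1+\eta)^2s\,h(\xi)+C_\eta(1+|\zeta|).
\label{e:Th}
\end{align}
\end{lemma}

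\begin{proof}
The assumptions on $\Psi$ give
$|\Psi-\Psi_\infty|\le\frac\eta2\Psi_\infty+C_\eta$, which implies
\eqref{e:compare}. Next, there is $\kappa=\kappa(\eta)\in(0,1)$ such that
\begin{equation}\label{e:kappa}
\Psi_\infty(s\xi+\zeta)\le(1+\eta)\Psi_\infty(\xi)
\qquad\text{if }s\in[0,1]\text{ and }|\zeta|\le\kappa|\xi|.
\end{equation}
Indeed, by homogeneity we may take $|\xi|=1$. Then
$\Psi_\infty(s\xi)\le\Psi_\infty(\xi)$ and $\Psi_\infty(\xi)\ge\frac1c$, and
$\Psi_\infty$ is uniformly continuous on bounded sets. This proves
\eqref{e:sum} for $|\zeta|\le\kappa|\xi|$. In the other case
$\Psi_\infty(\xi+\zeta)\le c(1+\kappa^{-1})^2|\zeta|^2$.

Fix $\lambda\in C^1(\R;[0,1])$ with $\lambda=1$ on $(-\infty,0]$, $\lambda=0$
on $[2,\infty)$ and $|\lambda'|\le1$, and set
\[
T_r(y):=\lambda\Big(\kappa\log\frac{|y|}r\Big)\,y,\qquad T_r(0):=0 .
\]
Then $|T_r(y)|\le|y|\wedge r\exp(2/\kappa)$ and
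$\nabla T_r(y)=\lambda\,\mathrm{Id}+\kappa\lambda'\,y\otimes y/|y|^2$, so that
\eqref{e:TPsi} follows from \eqref{e:kappa}. Combining \eqref{e:compare},
\eqref{e:sum} and \eqref{e:TPsi},
\[
\Psi(s\nabla T_r(y)\xi+\zeta)\le(1+\eta)^4s^2\Psi(\xi)+C_\eta(1+|\zeta|^2).
\]
We take square roots and use $h\le\ell\Psi^{1/2}\le h+\ell^2$ to obtain
\eqref{e:Th}.
\end{proof}

We turn to the phase field. We shall often use that $f$ and $f_\eps$ are
nondecreasing and that $d_\eps(v\wedge v')\le d_\eps(v)+d_\eps(v')$ almost
everywhere.

\begin{lemma}\label{l:pointwise}
Let $(u,v)\in W^{1,2}(A;\R^m\times[0,1])$, let
$\bar v:=v\wedge(1+\ell\eps^{1/2})^{-1}$, and let $P:\R^m\to\R$ be bounded and
$1$-Lipschitz. Almost everywhere in $A$,
\begin{gather}
v\,h(\nabla u)\le e_\eps(u,v),\qquad(1-v)|\nabla v|\le d_\eps(v),
\label{e:young}\\
\big|\nabla\big((2v\wedge1)P(u)\big)\big|
\le c(1+\|P\|_\infty)\min\{1+e_\eps(u,v),\,e^\infty_\eps(u,v)\},
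\label{e:product}\\
\eps f^2(\bar v)=f_\eps^2(v)\le1,\qquad
d_\eps(\bar v)\le d_\eps(v)+\tfrac14\ell^2 .\label{e:vbar}
\end{gather}
\end{lemma}

\begin{proof}
Young's inequality gives the second estimate in \eqref{e:young}, and also
\[
\eps f^2(v)t^2+\frac{(1-v)^2}{4\eps}\ge\ell vt\qquad\text{for }t\ge0 .
\]
With $t=\Psi^{1/2}(\nabla u)$ we get the first estimate in \eqref{e:young} where
$f_\eps(v)<1$; elsewhere it follows from $h\le\Psi$. In particular
$v|\nabla u|\le c(1+e_\eps(u,v))$. With $t=\Psi_\infty^{1/2}(\nabla u)$ we get
$v|\nabla u|\le c\,e_\eps^\infty(u,v)$. This proves \eqref{e:product}, whose
left-hand side is at most $2v|\nabla u|+4\|P\|_\infty(1-v)|\nabla v|$.
Finally, the constant $\gamma:=(1+\ell\eps^{1/2})^{-1}$ satisfies
$\eps f^2(\gamma)=1$ and $d_\eps(\gamma)\le\ell^2/4$, which gives
\eqref{e:vbar}.
\end{proof}

The next lemma bounds the cost of a cut along a set $K$.

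\begin{lemma}\label{l:cut}
Let $K\subset\R^n$ be closed, $N_\eps(K):=\{\dist(\cdot,K)<3\eps\}$, and
$(u,v)\in W^{1,2}(A\setminus K;\R^m\times[0,1])$. There is
$(u^*,v^*)\in W^{1,2}(A;\R^m\times[0,1])$ which equals $(u,v)$ outside
$N_\eps(K)$ and satisfies $|u^*|\le|u|$ in $A\setminus K$, $u^*=0$ on $K$, and
\[
\calF_\eps(u^*,v^*;A)\le\calF_\eps(u,v;A\setminus K)
+\frac2\eps\Ln(A\cap N_\eps(K)).
\]
The same inequality holds for $\calF_\eps^\infty$.
\end{lemma}

\begin{proof}
For $k=1,2$ let $\beta_k:=(\eps^{-1}\dist(\cdot,K)-k)_+\wedge1$, and set
$u^*:=\beta_1u$ and $v^*:=v\wedge\beta_2$. Both vanish near $K$, and so extend
to Sobolev functions on $A$. Where $\dist(\cdot,K)\le2\eps$ the elastic term is
zero because $v^*=0$. Elsewhere $u^*=u$ and $v^*\le v$. Finally,
$d_\eps(\beta_2)\le\frac2\eps\chi_{N_\eps(K)}$ almost everywhere.
\end{proof}

\subsection{Properties of $g(z,\nu)$}

Part (ii) of the following lemma serves only to show that the surface integral
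in $\calF_0$ is well defined.

\begin{lemma}\label{l:g}
\begin{itemize}
\item[(i)] $\frac1c(|z|\wedge1)\le g(z,\nu)\le c$.
\item[(ii)] The function $g$ is lower semicontinuous and does not depend on the
choice of the cubes $Q^\nu$. In particular $g(-z,-\nu)=g(z,\nu)$.
\item[(iii)] $g(T_r(b+z)-T_r(b),\nu)\le(1+\eta)g(z,\nu)$ for all $b,z\in\R^m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): For the upper bound apply Lemma~\ref{l:cut} to $(u_{z,\nu},1)$, with
$A=Q^\nu$ and $K=\nu^\perp$. For the lower bound let $(u_j,v_j)$ be admissible
in \eqref{e:g} with bounded energy, so that $v_j\to1$ in $L^2$. Then
$(2v_j\wedge1)(|u_j|\wedge1)$ converges in $L^1$ to $|u_{z,\nu}|\wedge1$, whose
total variation in $Q^\nu$ is $|z|\wedge1$. We conclude by \eqref{e:product}
and the lower semicontinuity of the total variation.

(ii): Let $(z_k,\nu_k)\to(z,\nu)$. Passing to a subsequence which realizes
$\liminf_kg(z_k,\nu_k)$, we may assume that $Q^{\nu_k}$ converges to a unit cube
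$Q$ with a face orthogonal to $\nu$. Choose $\eps_k<\frac1k$ and $(u_k,v_k)$
with
\[
\|u_k-u_{z_k,\nu_k}\|_{L^1(Q^{\nu_k})}\le\tfrac1k,\qquad
\calF^\infty_{\eps_k}(u_k,v_k;Q^{\nu_k})\le g(z_k,\nu_k)+\tfrac1k .
\]
Any cube $q+\rho Q^\nu\subset\subset Q$ with $q\in\nu^\perp$ lies in
$Q^{\nu_k}$ for large $k$. By \eqref{e:scaling} and \eqref{e:g}, the lower limit
of the energy in it is at least $\rho^{n-1}g(z,\nu)$. As $\rho\to0$ there are
$(1-o(1))\rho^{1-n}$ disjoint cubes of this kind, hence
$\liminf_kg(z_k,\nu_k)\ge g(z,\nu)$. For a constant sequence the same argument
compares any two choices of $Q^\nu$. The symmetry follows from
$u_{-z,-\nu}=u_{z,\nu}-z$ almost everywhere.

(iii): Replace $u_j$ in \eqref{e:g} by $T_r(b+u_j)-T_r(b)$ and use
\eqref{e:TPsi}.
\end{proof}

We now confine almost optimal profiles to a thin slab. Nothing is prescribed on
the lateral boundary of the slab.

\begin{proposition}\label{p:profile}
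For all $z$, $\nu$ and $\eta\in(0,\frac12)$ there are $\hat\eps\in(0,\eta)$ and
a bounded pair $(U,V)\in W^{1,2}(Q^\nu;\R^m\times[0,1])$ such that
\[
(U,V)=(u_{z,\nu},1)\ \text{ for }|x\cdot\nu|\ge\eta,\qquad
\calF^\infty_{\hat\eps}(U,V;Q^\nu)\le g(z,\nu)+c\eta .
\]
\end{proposition}

\begin{proof}
Take an admissible sequence in \eqref{e:g} with
$\calF^\infty_{\eps_j}(u_j,v_j;Q^\nu)\le g(z,\nu)+\eta$, and fix $r>|z|$. Then
$T_r(u_j)\to u_{z,\nu}$ in $L^2$. For $k=2,3$ let
$\varphi_k(x):=(k-3|x\cdot\nu|/\eta)_+\wedge1$, and set
\[
U_j:=\varphi_2T_r(u_j)+(1-\varphi_2)u_{z,\nu},\qquad
V_j:=1-\varphi_3(1-\bar v_j),
\]
with $\bar v_j$ as in Lemma~\ref{l:pointwise}. These are bounded Sobolev
functions, since $\varphi_2=1$ near $\nu^\perp$, and they have the required
values for $|x\cdot\nu|\ge\eta$. Almost everywhere,
\[
\nabla U_j=\varphi_2\nabla T_r(u_j)\nabla u_j
+(T_r(u_j)-u_{z,\nu})\otimes\nabla\varphi_2 ,
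\]
and $V_j=\bar v_j$ wherever $\nabla U_j\ne0$. Hence \eqref{e:sum},
\eqref{e:TPsi} and \eqref{e:vbar} give
\[
\eps_jf^2(V_j)\Psi_\infty(\nabla U_j)
\le(1+\eta)^2\eps_jf^2(v_j)\Psi_\infty(\nabla u_j)
+C_\eta|T_r(u_j)-u_{z,\nu}|^2 .
\]
From $1-V_j\le1-\bar v_j$, $|\nabla V_j|\le|\nabla\bar v_j|+3/\eta$ and
\eqref{e:vbar} we also get
\[
d_{\eps_j}(V_j)\le(1+\eta)d_{\eps_j}(v_j)
+\ell^2\chi_{\{|x\cdot\nu|<\eta\}}+C_\eta\eps_j .
\]
Therefore $\limsup_j\calF^\infty_{\eps_j}(U_j,V_j;Q^\nu)
\le(1+\eta)^2(g(z,\nu)+\eta)+2\ell^2\eta$. As $g\le c$, any sufficiently large
$j$ gives the assertion.
\end{proof}

\section{Lower bound}\label{s:lower}

In this section $\eps_j\to0$ and $(u_j,v_j)\to(u,v)$ in
$L^1(\Omega;\R^{m+1})$, with $\liminf_j\calF_{\eps_j}(u_j,v_j)<\infty$. Then
$v=1$ almost everywhere. We write $e_j:=e_{\eps_j}(u_j,v_j)$. After extracting
a subsequence we may assume that the energies are bounded and converge to their
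lower limit, that $(u_j,v_j)\to(u,1)$ almost everywhere, and that $e_j\Ln$
converges weakly$^*$ in $\Omega$ to a finite measure $\mu$. Thus
\begin{equation}\label{e:mu}
\mu(\Omega)\le\lim_{j\to\infty}\calF_{\eps_j}(u_j,v_j),\qquad
\limsup_{j\to\infty}\int_Ae_j\dx\le\mu(\overline A)
\quad\text{for }A\subset\subset\Omega .
\end{equation}
We shall use that two finite measures with $\mu_1(A)\le\mu_2(\overline A)$ for
all open $A\subset\subset\Omega$ satisfy $\mu_1\le\mu_2$, by regularity.

\subsection{Domain of the limit}

\begin{proposition}\label{p:domain}
$u\in X$.
\end{proposition}

\begin{proof}
If $P:\R^m\to\R$ is bounded and $1$-Lipschitz, then
$(2v_j\wedge1)P(u_j)\to P(u)$ in $L^1$. By \eqref{e:product} and \eqref{e:mu},
$P(u)\in BV(\Omega)$ and
\[
|D(P(u))|\le c(1+\|P\|_\infty)(\mu+\Ln).
\]
Let $w$ be a component of $u$, truncated at level $k$. It follows that
$w\in BV(\Omega)$, and that the functions $w_t:=(w-t)^{(1)}$, $t\in\Q$, satisfy
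$|Dw_t|\le c(\mu+\Ln)$. On $\{x\notin J_w:|\tilde w-t|<1\}$ we have $Dw_t=Dw$,
and on $\{x\in J_w:|w^--t|<\frac12\}$ we have
$|[w_t]|\ge|[w]|\wedge\frac12$. These countably many sets cover $\Hn$-almost
all of $\Omega$. Hence \eqref{e:X} is at most $c(\mu+\Ln)(\Omega)$, for every
$k$.
\end{proof}

\subsection{Surface energy}

The following argument is that of \cite[Proposition~4.1]{CFI24}. The truncation
makes it applicable directly in $X$.

\begin{proposition}\label{p:surface}
$\calS_u\le\mu$.
\end{proposition}

\begin{proof}
Let $x\in J_u$ satisfy (X1) and \eqref{e:density}, and set $z:=[u](x)$,
$\nu:=\nu_u(x)$. We have to show that $g(z,\nu)\le\vartheta(x)$. Fix
$\eta\in(0,1)$ and $r>|u^\pm(x)|$. By \eqref{e:vbar}, \eqref{e:TPsi} and
\eqref{e:compare},
\begin{equation}\label{e:einfty}
e^\infty_{\eps_j}(T_r(u_j),\bar v_j)\le(1+\eta)^2e_j+C_\eta .
\end{equation}
Let $\rho_k\to0$, and choose $j=j(k)$ so large that
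\[
\eps_j\le\rho_k^2,\qquad\|u_j-u\|_{L^1(\Omega)}\le\rho_k^{n+1},\qquad
\int_{x+\rho_kQ^\nu}e_j\dd y\le\mu(x+\rho_k\overline{Q^\nu})+\rho_k^n .
\]
Since $T_r$ is bounded and Lipschitz and fixes $u^\pm(x)$, the functions
$T_r(u_{j(k)}(x+\rho_k\,\cdot))-u^-(x)$ converge to $u_{z,\nu}$ in
$L^1(Q^\nu;\R^m)$. We use them in \eqref{e:g}, with the phase fields
$\bar v_{j(k)}(x+\rho_k\,\cdot)$ and the parameters $\eps_{j(k)}/\rho_k$. By
\eqref{e:scaling}, \eqref{e:einfty} and \eqref{e:density},
\[
g(z,\nu)\le\lim_{k\to\infty}
\Big((1+\eta)^2\rho_k^{1-n}\mu(x+\rho_k\overline{Q^\nu})+C_\eta\rho_k\Big)
=(1+\eta)^2\vartheta(x).
\]
It remains to let $\eta\to0$.
\end{proof}

\subsection{Diffuse part}

\begin{proposition}\label{p:diffuse}
$\calD_u\le\mu$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and let $\theta_j:=1\wedge(1+\eta)v_j$. Where $\theta_j<1$
we have $1-v_j>\eta/2$. Hence \eqref{e:young} gives
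\[
\theta_jh(\nabla u_j)\le(1+\eta)e_j,\qquad|\nabla\theta_j|\le\frac4\eta e_j .
\]
For $y\in\R^m$ and $r>0$ consider the Sobolev functions
\[
w_j:=\theta_jT_r(u_j-y),\qquad
\nabla w_j=\theta_j\nabla T_r(u_j-y)\nabla u_j+T_r(u_j-y)\otimes\nabla\theta_j .
\]
By \eqref{e:Th} and $|T_r|\le C_\eta r$,
\[
h(\nabla w_j)\le\big((1+\eta)^3+C_\eta r\big)e_j+C_\eta .
\]
We now fix $r$, independently of $y$ and $j$, so that $C_\eta r\le\eta$. On the
set $G_j:=\{|u_j-y|<r,\ \theta_j=1\}$ we have $\nabla w_j=\nabla u_j$ almost
everywhere, so the additive constant is not needed there. Thus
\begin{equation}\label{e:key}
h(\nabla w_j)\le(1+\eta)^4e_j+C_\eta\chi_{\Omega\setminus G_j}
\qquad\text{a.e. in }\Omega .
\end{equation}

Let $E_y:=\{x\in\Omega\setminus J_u:|\tilde u(x)-y|<r\}$. Almost every point of
$E_y$ belongs to $G_j$ for large $j$. Moreover $w_j\to w:=T_r(u-y)$ in $L^1$,
and $w\in BV$ by (X3). From Theorem~\ref{t:relax}(i), \eqref{e:key} and
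\eqref{e:mu} we obtain
\[
\sigma_w\le(1+\eta)^4\mu+C_\eta\Ln\res(\Omega\setminus E_y).
\]
By (X3), $\sigma_w$ and $\calD_u$ coincide on the Borel subsets of $E_y$.
Therefore $\calD_u\res E_y\le(1+\eta)^4\mu$. By (X1) and (X2), the sets $E_y$
with $y\in\Q^m$ cover $\calD_u$-almost all of $\Omega$. Hence
$\calD_u\le(1+\eta)^4\mu$, and we let $\eta\to0$.
\end{proof}

Since $\calD_u$ and $\calS_u$ are mutually singular, the three propositions and
\eqref{e:mu} give the lower bound
\begin{equation}\label{e:liminf}
\calF_0(u,v)=\calD_u(\Omega)+\calS_u(\Omega)\le\mu(\Omega)
\le\liminf_{j\to\infty}\calF_{\eps_j}(u_j,v_j).
\end{equation}

\section{Upper bound}\label{s:upper}

Let $\calF''(u):=\Gamma(L^1)\text{-}\limsup_{\eps\to0}\calF_\eps(u,1)$. Like
every $\Gamma$-upper limit, $\calF''$ is lower semicontinuous in
$L^1(\Omega;\R^m)$. We first treat functions which jump only on finitely many
flat discs.

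\begin{proposition}\label{p:flat}
Let $B_i'\subset B_i$, $i=1,\dots,I$, be open balls with the same centre $x_i$,
such that the sets $\overline B_i$ are disjoint and contained in $\Omega$. Let
$\nu_i\in S^{n-1}$ and $b_i,z_i\in\R^m$, and set
$S_i:=\overline B_i\cap(x_i+\nu_i^\perp)$ and $S:=\bigcup_iS_i$. If
$w\in W^{1,\infty}(\Omega\setminus S;\R^m)$ and
$w=b_i+u_{z_i,\nu_i}(\cdot-x_i)$ in $B_i'$, then
\[
\calF''(w)\le\int_\Omega h(\nabla w)\dx
+\sum_i\Big(g(z_i,\nu_i)\Hn(S_i)+c\,\Hn(S_i\setminus B_i')\Big).
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\frac12)$. In what follows $\eps$ is sufficiently small.

\medskip
{\bf Step 1. The bulk.}
The function $\Lambda(\xi,t):=(1\wedge\ell^2t^{-2})\Psi(\xi)+t^2/4$ is
continuous for $t\ge0$, with
\[
\Lambda(\xi,0)=\Psi(\xi),\qquad
\Lambda\big(\xi,\sqrt{2\ell}\,\Psi^{1/4}(\xi)\big)\le\ell\Psi^{1/2}(\xi).
\]
Hence $\Lambda(\nabla w,a)\le h(\nabla w)$ for some bounded measurable
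$a\ge0$. By mollification and dominated convergence there is a smooth $a\ge0$ on
$\overline\Omega$ with
$\int_\Omega\Lambda(\nabla w,a)\dx\le\int_\Omega h(\nabla w)\dx+\eta$. The
phase field $v_\eps^0:=1-\eps^{1/2}a$ takes values in $[0,1]$ and satisfies
$e_\eps(w,v_\eps^0)\le\Lambda(\nabla w,a)+\eps^2|\nabla a|^2$. Therefore
\begin{equation}\label{e:step1}
\limsup_{\eps\to0}\calF_\eps(w,v^0_\eps;\Omega\setminus S)
\le\int_\Omega h(\nabla w)\dx+\eta .
\end{equation}

{\bf Step 2. Tiling the discs.}
Let $\hat\eps_i<\eta$ and $(U_i,V_i)$ be given by Proposition~\ref{p:profile}
for $(z_i,\nu_i)$, and put $\rho_i:=\eps/\hat\eps_i$. Consider one layer of
adjacent cubes $q+\rho_iQ^{\nu_i}$, with centres on the hyperplane
$x_i+\nu_i^\perp$, and call \emph{cells} those whose closure lies in $B_i'$.
There are at most $\rho_i^{1-n}\Hn(S_i)$ of them. In each cell we set
\[
u_\eps(x):=b_i+U_i\Big(\frac{x-q}{\rho_i}\Big),\qquad
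v_\eps(x):=v_\eps^0(x)\wedge V_i\Big(\frac{x-q}{\rho_i}\Big),
\]
and outside the cells $(u_\eps,v_\eps):=(w,v_\eps^0)$. The \emph{rim} of a cell
is the part of its boundary where $|(x-x_i)\cdot\nu_i|\le\eta\rho_i$. Near all
other boundary points of the cell, $(u_\eps,v_\eps)=(w,v^0_\eps)$. Hence
$(u_\eps,v_\eps)\in W^{1,2}(\Omega\setminus K_\eps)$, where the closed set
$K_\eps$ consists of the rims and of the points of $S$ which belong to no cell.

By \eqref{e:compare} and $f_\eps^2=1\wedge\eps f^2$, in each cell
\[
e_\eps(u_\eps,v_\eps)\le
(1+\eta)\,e_\eps^\infty\Big(u_\eps,V_i\Big(\frac{\cdot-q}{\rho_i}\Big)\Big)
+C_\eta+d_\eps(v_\eps^0).
\]
We integrate, use \eqref{e:scaling} and $g\le c$, and sum over the cells:
\begin{equation}\label{e:step2}
\calF_\eps(u_\eps,v_\eps;\Omega\setminus K_\eps)
\le\calF_\eps(w,v^0_\eps;\Omega\setminus S)
+\sum_i\big(g(z_i,\nu_i)+c\eta+C_\eta\rho_i\big)\Hn(S_i).
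\end{equation}

{\bf Step 3. Cutting along $K_\eps$.}
If $n=1$, then $K_\eps$ is empty. Otherwise each rim consists of $2(n-1)$
rectangles, with one side of length $2\eta\rho_i$ and $n-2$ sides of length
$\rho_i$. Since $\eps\le\eta\rho_i$, its $3\eps$-neighbourhood has volume at
most $c\,\eps\eta\rho_i^{n-1}$. The rest of $K_\eps\cap\overline B_i$ lies in
$S_i$, within distance $\sqrt n\rho_i$ of the annulus $S_i\setminus B_i'$. Thus
\begin{equation}\label{e:step3}
\limsup_{\eps\to0}\frac1\eps\Ln(N_\eps(K_\eps))
\le c\sum_i\Big(\eta\,\Hn(S_i)+\Hn(S_i\setminus B_i')\Big).
\end{equation}
Let $(u^*_\eps,v^*_\eps)$ be obtained from $(u_\eps,v_\eps)$ by
Lemma~\ref{l:cut}. These pairs are uniformly bounded and equal $(w,v_\eps^0)$
outside a set of measure $O(\eps)$, so they converge to $(w,1)$ in $L^1$. Their
energy is estimated by Lemma~\ref{l:cut} and
\eqref{e:step1}--\eqref{e:step3}, and letting $\eta\to0$ gives the assertion.
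\end{proof}

To pass to $BV$, we start from a recovery sequence for the relaxation of
$\int h(\nabla u)\dx$, and replace it by pure jumps in balls which cover most of
$J_u$.

\begin{proposition}\label{p:BV}
$\calF''(u)\le\calF_0(u,1)$ for every $u\in BV(\Omega;\R^m)$.
\end{proposition}

\begin{proof}
We may assume that $\calS_u$ is finite. Write $\sigma:=\sigma_u$ and fix
$\eta\in(0,1)$.

\medskip
{\bf Step 1. Choice of the balls.}
For $x\in J_u$ and $\delta,\rho\in(0,1)$ let $B:=B_\rho(x)$,
$B':=B_{(1-\delta)\rho}(x)$, and
\[
S:=\overline B\cap(x+\nu_u(x)^\perp),\qquad
p:=u^-(x)+u_{[u](x),\nu_u(x)}(\cdot-x).
\]
For $\Hn$-a.e.\ $x\in J_u$ there is $\delta=\delta(x)$ such that, for all small
$\rho$,
\begin{gather}
g([u](x),\nu_u(x))\Hn(S)\le\calS_u(B)+\eta\,\sigma(B),\label{e:ball1}\\
\Hn(S\setminus B')+\sigma(\overline B\setminus B')+\Ln(B)
+\frac1{\delta\rho}\int_B|u-p|\dd y\le\eta\,\sigma(B).\label{e:ball2}
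\end{gather}
To see this, divide by $\Hn(S)$ and let $\rho\to0$, using (X1) and
\eqref{e:density} for $\sigma$ and $\calS_u$. Then $\sigma(B)$ gives
$\vartheta:=h^\qcinfty([u](x)\otimes\nu_u(x))>0$, and $\calS_u(B)$ gives
$g([u](x),\nu_u(x))$. The left-hand side of \eqref{e:ball2} gives
$(1+\vartheta)(1-(1-\delta)^{n-1})$, which is less than $\eta\vartheta$ for
small $\delta$.

The closed balls $\overline B\subset\Omega$ with \eqref{e:ball1} and
\eqref{e:ball2} form a fine cover of $\sigma$-almost all of $J_u$. By the
Vitali--Besicovitch theorem \cite[Theorem~2.19]{AFP}, finitely many disjoint ones
satisfy $\sigma(J_u\setminus\bigcup_i\overline B_i)\le\eta$. We attach the index
$i$ to the corresponding objects. Since
$\sigma(\partial B_i)\le\eta\,\sigma(B_i)$ by \eqref{e:ball2},
\begin{equation}\label{e:outside}
\sigma\Big(\Omega\setminus\bigcup_iB_i\Big)
\le\calD_u(\Omega)+\eta(1+\sigma(\Omega)).
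\end{equation}

{\bf Step 2. Replacement.}
Let $w_k$ be as in Theorem~\ref{t:relax}(ii). If $E$ is relatively closed in
$\Omega$, then Theorem~\ref{t:relax}(i) on $\Omega\setminus E$ yields
\begin{equation}\label{e:closed}
\limsup_{k\to\infty}\int_Eh(\nabla w_k)\dx\le\sigma(E).
\end{equation}
Let $\varphi_i:\Omega\to[0,1]$ be Lipschitz, with $\varphi_i=1$ in $B_i'$,
$\varphi_i=0$ outside $B_i$ and $|\nabla\varphi_i|\le1/(\delta_i\rho_i)$. We
define
\[
\hat w_k:=w_k+\sum_i\varphi_i(p_i-w_k),\qquad
u^\eta:=u+\sum_i\varphi_i(p_i-u).
\]
Then $\hat w_k\to u^\eta$ in $L^1$, and
$\|u^\eta-u\|_{L^1(\Omega)}\le\eta\,\sigma(\Omega)$ by \eqref{e:ball2}. Outside
the balls $\hat w_k=w_k$. In $B_i\setminus S_i$ we have
$\nabla\hat w_k=(1-\varphi_i)\nabla w_k+(p_i-w_k)\otimes\nabla\varphi_i$, so
that by \eqref{e:growth}
\[
h(\nabla\hat w_k)\le c\Big(1+h(\nabla w_k)\chi_{\overline B_i\setminus B_i'}
+\frac{|w_k-p_i|}{\delta_i\rho_i}\Big).
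\]
With \eqref{e:closed}, \eqref{e:ball2} and \eqref{e:outside} we obtain
\[
\limsup_{k\to\infty}\int_\Omega h(\nabla\hat w_k)\dx
\le\calD_u(\Omega)+c\eta(1+\sigma(\Omega)).
\]
Each $\hat w_k$ satisfies the assumptions of Proposition~\ref{p:flat}. By
\eqref{e:ball1} and \eqref{e:ball2}, the sum appearing there is at most
$\calS_u(\Omega)+c\eta\,\sigma(\Omega)$. Hence
\[
\calF''(u^\eta)\le\liminf_{k\to\infty}\calF''(\hat w_k)
\le\calF_0(u,1)+c\eta(1+\sigma(\Omega)).
\]
We let $\eta\to0$ and use the lower semicontinuity of $\calF''$ once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound is \eqref{e:liminf}. For the upper bound it suffices to consider
$u\in X$ and $v=1$. Fix $\eta\in(0,1)$. The functions $T_r(u)$ belong to $BV$
and converge to $u$ in $L^1$ as $r\to\infty$. The matrices $\nabla T_r(y)$ are
uniformly bounded, and equal the identity for $r>|y|$. Thus (X3),
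\eqref{e:growth} and dominated convergence give
$\calD_{T_r(u)}(\Omega)\to\calD_u(\Omega)$, while (X3) and Lemma~\ref{l:g}(iii)
give $\calS_{T_r(u)}\le(1+\eta)\calS_u$. By Proposition~\ref{p:BV},
\[
\calF''(u)\le\liminf_{r\to\infty}\calF''(T_r(u))
\le\liminf_{r\to\infty}\calF_0(T_r(u),1)\le(1+\eta)\calF_0(u,1),
\]
and $\eta$ is arbitrary.
\end{proof}

\begin{remark}
For the convergence of minimizers, \cite[Theorem~5.2]{CFI24} establishes the
upper bound for $\calF_\eps(u,v)+\omega_\eps\int_\Omega\Psi(\nabla u)\dx$, with
$0\le\omega_\eps=o(\eps)$. The proof above covers this case as well. The
functions constructed in Proposition~\ref{p:flat} satisfy
$\int_\Omega|\nabla u^*_\eps|^2\dx=O(1/\eps)$ for fixed $w$ and $\eta$, so the
additional term vanishes in the limit. The remaining steps use only that
proposition and the lower semicontinuity of the $\Gamma$-upper limit.
\end{remark}

\end{document}
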